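# A SHORT PROOF OF THE ORACLE INEQUALITY FOR MAXIMUM LIKELIHOOD EMPIRICAL BAYES ESTIMATION OF NORMAL MEANS

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the oracle inequality of Jiang and Zhang for the general maximum likelihood empirical Bayes (GMLEB) estimator. The proof covers arbitrary deterministic means, every weak $\ell_p$ norm and every approximate maximizer of the likelihood. It rests on an integration by parts and a variance calculation, and needs no entropy bound for mixtures, concentration inequality or previously established Hellinger rate. The resulting bound is also sharper. For means of order $\sqrt{\log n}$, the risk level above which the GMLEB is ratio optimal drops from $(\log n)^5/n$ to $(\log n)^{7/2}/n$.

*Key words and phrases.* Compound estimation, empirical Bayes, normal mixture, oracle inequality, Bernstein-type inequality.

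**1. Introduction.** Suppose that $n$ unknown numbers are observed with independent standard normal errors. Following Robbins [11], we judge an estimator against the best rule that applies one fixed function to every observation. That function is the Bayes rule for the empirical distribution of the unknowns. The GMLEB estimates this distribution by nonparametric maximum likelihood [9] and uses the Bayes rule of the estimate. Jiang and Zhang [7, Theorem 5] proved an oracle inequality for the GMLEB, and derived from it their theorems on ratio optimality and adaptive minimaxity.

Their proof has three stages. The first imports from [16] a large deviation bound for the Hellinger error of the fitted density, which depends on the metric entropy of normal mixtures. The second converts Hellinger error into the regret of a fixed regularized rule, by a recursion over derivatives and a tail estimate from [15]. The third deals with the fact that the rule is evaluated at the data to which it was fitted. It uses a second entropy bound and Gaussian isoperimetry. The multivariate and heteroscedastic extensions in [12, 13] follow this plan.

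The closest simplification known to us is due to Chen and Wu [3], who replace the second stage by polynomial approximation. They obtain sharp or nearly sharp bounds on the regret at a new observation, for priors with compact support or exponential tails. They also show that their unregularized comparison fails under moment conditions alone, and their rates for the maximum likelihood estimator still come from entropy bounds. Related recent work sharpens the rates in the i.i.d. model [6] and localizes the entropy argument [5]. Ritov [10] gives a short analysis through Stein's unbiased risk estimate, but to our knowledge it does not yield the inequality of [7].

We replace the first and third stages by a single application of the Cauchy–Schwarz inequality. It bounds the sampling error of *any* function, including one chosen after seeing the data, by a weighted Sobolev norm of that function. The second stage, in a shortened form, controls the Sobolev norms that arise. We apply the sampling bound once to a likelihood ratio and once to the squared error of the fitted rule, and this proves the theorem.

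Section 2 states the results. Section 3 proves a deterministic inequality for two normal mixtures. Section 4 proves the sampling bound and the oracle inequalities, and then draws their consequences. Section 5 discusses the sources and limits of the argument. The Appendix contains the rate calculation for minimaxity.

**2. The compound problem and the main results.** Let $X_i\sim N(\theta_i,1)$, $i\le n$, be independent, where $\boldsymbol\theta\in\mathbb R^n$ is deterministic and $n\ge2$. We write $\varphi$ for the standard normal density and $L=\log n$. Functions act on $\mathbf X=(X_1,\dots,X_n)$ componentwise, and integrals with no stated measure are Lebesgue integrals over $\mathbb R$. The constant $M_0$ may change between occurrences, and is universal unless stated otherwise.

2.1. *The oracle and the GMLEB.* For a distribution $G$, the mixture density and the Bayes rule are
$$
f_G(x)=\int\varphi(x-z)\,G(dz),\qquad t_G^*(x)=x+\frac{f_G'(x)}{f_G(x)}.\tag{2.1}
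$$
Let $R^*(G)$ be the Bayes risk of $t_G^*$, and let $G_n$ be the empirical distribution of $\theta_1,\dots,\theta_n$. The benchmark is
$$
R^*(G_n)=n^{-1}E\|t_{G_n}^*(\mathbf X)-\boldsymbol\theta\|^2=\min_t\,n^{-1}E\|t(\mathbf X)-\boldsymbol\theta\|^2 .
$$

Fix $0<q\le1$. Let $\widehat G_n$ be any measurable choice of distribution such that
$$
\prod_{i=1}^n f_{\widehat G_n}(X_i)\ge q\,\sup_G\prod_{i=1}^n f_G(X_i),\tag{2.2}
$$
where the supremum is over all distributions on $\mathbb R$. The GMLEB is $t^*_{\widehat G_n}(\mathbf X)$. Its risk is
$$
R_n(\boldsymbol\theta)=n^{-1}E\|t^*_{\widehat G_n}(\mathbf X)-\boldsymbol\theta\|^2 .
$$

2.2. *Oracle inequalities.* Throughout the paper,
$$
\lambda=\sqrt{2\log(n^3/q)}>2,\qquad \rho=\varphi(\lambda)=\frac{q}{n^3\sqrt{2\pi}}.\tag{2.3}
$$
These quantities belong to the analysis only. The estimator is not regularized.

THEOREM 1. *Suppose that $\theta_1,\dots,\theta_n$ lie in a union of $N$ intervals of length $\lambda$. Then every $\widehat G_n$ satisfying (2.2) obeys*
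$$
E\|t^*_{\widehat G_n}(\mathbf X)-t^*_{G_n}(\mathbf X)\|^2\le M_0N\lambda^7.\tag{2.4}
$$

To compare this with [7], let $\mu_p$ be the weak $p$th moment of $G_n$:
$$
\mu_p=\Big\{\sup_{x>0}x^p\,G_n(\{z:|z|>x\})\Big\}^{1/p},\qquad \mu_\infty=\max_i|\theta_i| .
$$
Define
$$
\varepsilon_{n,p}^2=\frac Ln\max\Big[2L,\ (n\mu_p^pL^{p/2})^{1/(1+p)}\Big],\qquad
\delta_{n,p}^2=\frac{L^{7/2}}n\Big[1+(n\mu_p^pL^{-p/2})^{1/(1+p)}\Big].\tag{2.5}
$$
For $p=\infty$, the two expressions raised to the power $1/(1+p)$ are read as $\mu_\infty L^{1/2}$ and $\mu_\infty L^{-1/2}$. The rate $\varepsilon_{n,p}$ is that of [7, (4.2)].

THEOREM 2. *Suppose that (2.2) holds with $q\ge n^{-c_0}$. There is a constant $M_0$, depending only on $c_0$, such that for all $\boldsymbol\theta\in\mathbb R^n$ and $0<p\le\infty$,*
$$
\sqrt{R_n(\boldsymbol\theta)}-\sqrt{R^*(G_n)}\le M_0\,\delta_{n,p}\le 2M_0\,\varepsilon_{n,p}(\log n)^{3/2}.\tag{2.6}
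$$

REMARK 1. The tolerance $q=(e\sqrt{2\pi}/n^2)\wedge1$ of [7] is covered by $c_0=2$. Hence (2.6) contains Theorem 5 of [7], with a universal constant and without its condition $\log n\ge2/p$.

REMARK 2. The rate $\delta_{n,p}^2$ is $O(n^{-p/(1+p)}L^{7/2-p/(2+2p)})$ when $\mu_p=O(1)$ for a fixed $p$. It is $O(L^3(\sqrt L+M_n)/n)$ when $p=\infty$ and $\max_i|\theta_i|\le M_n$. If $\int e^{|cz|^\alpha}G_n(dz)=O(1)$ for fixed $c,\alpha>0$, one may take $M_n=O(L^{1/\alpha})$. Each of these improves on the corresponding special case in [7].

**3. The difference of two regularized scores.** We regularize a density by adding $\rho$ to it, which preserves both smoothness and linearity in the prior. Write $F_G=f_G+\rho$.

LEMMA 1. *For every distribution $G$, $|F_G'|\le\lambda F_G$ and $|F_G''|\le\lambda^2F_G$.*

PROOF. The functions $x\varphi(x)$ and $x^2\varphi(x)$ decrease on $[\lambda,\infty)$. Treating $|x|\le\lambda$ and $|x|>\lambda$ separately, we get
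$$
|\varphi'(x)|=|x|\varphi(x)\le\lambda\{\varphi(x)+\rho\},\qquad
|\varphi''(x)|=|x^2-1|\varphi(x)\le\lambda^2\{\varphi(x)+\rho\}.
$$
Convolve these inequalities with $G$. $\square$

For two distributions $G$ and $H$, define
$$
h=\frac{f_G-f_H}2,\qquad \bar F=\frac{F_G+F_H}2,\qquad u=\frac h{\bar F},\qquad
v=\frac{F_G'}{F_G}-\frac{F_H'}{F_H},\qquad \Delta=\int u^2\bar F.\tag{3.1}
$$
Then $|u|\le1$ and $\Delta\le\int|h|\le1$. Differentiation gives $u'=(1-u^2)v/2$. Together with Lemma 1, this yields
$$
|u'|\le|v|/2,\qquad |v|\le2\lambda,\qquad |v'|\le4\lambda^2.\tag{3.2}
$$

PROPOSITION 1. *For all distributions $G$ and $H$,*
$$
\int v^2\bar F\le64\lambda^4(\Delta+\rho).\tag{3.3}
$$

The proof shows that if one differentiation greatly enlarges a weighted norm of $h$, then so do many further differentiations. The smoothness of $\varphi$ rules this out unless $h'$ is negligible.

PROOF. We may assume $h\not\equiv0$. Put $w=1/\bar F$ and $a_k=\int(h^{(k)})^2w$, so that $a_0=\Delta$. Every derivative of $h$ is square integrable and tends to zero at infinity, and none vanishes identically. Hence $0<a_k<\infty$.

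Lemma 1 applies to $\bar F=F_{(G+H)/2}$. It shows that $w,w',w''$ are bounded and that
$$
w''=\{2(\bar F'/\bar F)^2-\bar F''/\bar F\}\,w\le\gamma w,\qquad\gamma=3\lambda^2 .
$$
Two integrations by parts and the Cauchy–Schwarz inequality give
$$
a_{k+1}=-\int h^{(k)}h^{(k+2)}w+\frac12\int(h^{(k)})^2w''\le\sqrt{a_ka_{k+2}}+\frac\gamma2a_k .
$$
For the ratios $r_k=a_{k+1}/a_k$, this reads $r_k\le\sqrt{r_kr_{k+1}}+\gamma/2\le(r_k+r_{k+1}+\gamma)/2$. Therefore
$$
r_{k+1}\ge r_k-\gamma.\tag{3.4}
$$

Let $m=\lceil\lambda^2\rceil\le5\lambda^2/4$. We claim that
$$
a_1\le2m\gamma(a_0+\rho).\tag{3.5}
$$
This is clear if $r_0\le2m\gamma$. Otherwise (3.4) gives $r_k\ge m\gamma$ for all $k\le m$. Since $h$ is the convolution of $\varphi$ with a signed measure of total variation at most one, Young's inequality and Plancherel's identity yield
$$
(m\gamma)^{m-1}a_1\le a_m\le\frac1\rho\int(\varphi^{(m)})^2=\frac{\Gamma(m+1/2)}{2\pi\rho}\le\frac{m^m}\rho .
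$$
As $\gamma>e^2$ and $2\pi\rho<1$, we have $\gamma^{-m}\le e^{-2\lambda^2}=(2\pi\rho^2)^2\le\rho^2$. Thus $a_1\le m\gamma\rho$, and (3.5) holds in this case too.

Finally, $F_G=\bar F+h$ and $F_H=\bar F-h$ imply
$$
v=2h'w-\Big(\frac{F_G'}{F_G}+\frac{F_H'}{F_H}\Big)u .
$$
By Lemma 1 and (3.5), $\int v^2\bar F\le8a_1+8\lambda^2a_0\le(60+2)\lambda^4(\Delta+\rho)$. $\square$

**4. Proof of the oracle inequalities.** In this section $f=f_{G_n}$, $\widehat f=f_{\widehat G_n}$, $F=f+\rho$ and $\widehat F=\widehat f+\rho$. Note that $\sum_iEg(X_i)=n\int gf$ for deterministic $g$.

4.1. *Two facts about the sample.*

4.1.1. *A sampling bound for all smooth functions at once.* The means enter our bounds through the effective length
$$
V=\int f/F .
$$
Let $d_j(x)$ be the distance from $x$ to the $j$th interval in Theorem 1. Since $f\le\max_j\varphi(d_j)$,
$$
V\le\sum_{j=1}^N\int\min\Big\{1,\frac{\varphi(d_j)}{\varphi(\lambda)}\Big\}\le N\Big(3\lambda+\frac2\lambda\Big)\le4N\lambda.\tag{4.1}
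$$

PROPOSITION 2. *There is a random variable $W\ge0$ with $EW\le\lambda^2V$ and the following property. For every realization of $\mathbf X$ and every continuously differentiable $g$ with $g$ and $g'$ bounded,*
$$
\Big|\sum_{i=1}^ng(X_i)-n\int gf\Big|^2\le W\cdot n\int\Big(g-\frac{g'}{\lambda^2}\Big)^2F,\tag{4.2}
$$
*provided the last integral is finite. In particular, $g$ may depend on $\mathbf X$.*

PROOF. Let $k(t)=\lambda^2e^{-\lambda^2t}I\{t>0\}$ and $K(y)=\sum_ik(y-X_i)$. The fundamental theorem of calculus gives
$$
g(x)=\int(g-g'/\lambda^2)(y)\,k(y-x)\,dy .
$$
Summing over the sample and using Fubini's theorem, we obtain
$$
\sum_{i=1}^ng(X_i)-n\int gf=\int(g-g'/\lambda^2)(K-EK).
$$
By the Cauchy–Schwarz inequality, (4.2) holds with
$$
W=\int\frac{(K-EK)^2}{nF}.
$$
Independence gives $\operatorname{Var}K(y)\le n\int k^2(y-x)f(x)\,dx$. Lemma 1 gives $F(x+t)\ge e^{-\lambda t}F(x)$ for $t>0$. Hence
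$$
EW\le\int f(x)\int_0^\infty\frac{k^2(t)}{F(x+t)}\,dt\,dx\le V\,\frac{\lambda^4}{2\lambda^2-\lambda}\le\lambda^2V.\qquad\square
$$

4.1.2. *The fitted density at the observations.* The next lemma and its argument are those of [7, Proposition 2]. We include the proof for completeness.

LEMMA 2. *Under (2.2), $\rho/\widehat f(X_j)\le e/n^2$ for every $j\le n$.*

PROOF. Compare $\widehat G_n$ in (2.2) with the distribution obtained by moving a fraction $1/n$ of its mass to the point $X_j$. This gives
$$
\prod_i\widehat f(X_i)\ge q\Big(1-\frac1n\Big)^{n-1}\frac{\varphi(0)}n\prod_{i\ne j}\widehat f(X_i).
$$
Thus $\widehat f(X_j)\ge q\varphi(0)/(en)=n^2\rho/e$. $\square$

4.2. *Proof of Theorem 1.* Use the notation (3.1) with $G=\widehat G_n$ and $H=G_n$, and set $A=n(\Delta+\rho)$. Since $F\le2\bar F$, Proposition 1 gives
$$
S:=n\int v^2F\le128\lambda^4A.\tag{4.3}
$$
We bound $A$, then $\sum_iv^2(X_i)$, and then remove the regularization.

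*Step 1: the error of the density.* The midpoint $\bar f=(\widehat f+f)/2$ is a normal mixture, so (2.2) implies
$$
\log q\le\sum_i\log\frac{\widehat f(X_i)}{\bar f(X_i)}\le\sum_i\frac{h(X_i)}{\bar f(X_i)} .
$$
Moreover $|h/\bar f-u|\le\rho/\bar F\le2\rho/\widehat f$. Lemma 2 and (2.3) therefore give
$$
\sum_iu(X_i)\ge\log q-2e/n\ge-\lambda^2.\tag{4.4}
$$

The population counterpart of this sum is at most about $-A$. Indeed, $f=\bar F-h-\rho$, $\int h=0$, $-u\le f/F$ and $n\rho\le1$, so
$$
n\int uf=-n\Delta-n\rho\int u\le-A+1+V.\tag{4.5}
$$

By (3.2) and (4.3),
$$
n\int(u-u'/\lambda^2)^2F\le4n\Delta+\frac{S}{2\lambda^4}\le68A .
$$
Apply Proposition 2 with $g=u$. In view of (4.4) and (4.5),
$$
A\le\lambda^2+1+V+\sqrt{68WA}\le\lambda^2+1+V+\frac A2+34W .
$$
Since $A$ is finite and $EW\le4N\lambda^3$ by (4.1), we conclude that
$$
EA\le M_0N\lambda^3.\tag{4.6}
$$

*Step 2: the error of the score at the observations.* For $g=v^2$, (3.2) gives
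$$
|g-g'/\lambda^2|\le(2\lambda+8)|v|\le6\lambda|v| .
$$
A second application of Proposition 2 yields
$$
\sum_iv^2(X_i)\le S+6\lambda\sqrt{WS}\le2S+9\lambda^2W .
$$
By (4.3) and (4.6),
$$
E\sum_iv^2(X_i)\le M_0N\lambda^7.\tag{4.7}
$$

*Step 3: removal of $\rho$.* By (2.1),
$$
t^*_{\widehat G_n}-t^*_{G_n}=v+\zeta_1-\zeta_0,\qquad
\zeta_1=\frac{\widehat f'}{\widehat F}\cdot\frac\rho{\widehat f},\qquad
\zeta_0=\frac{f'}f\cdot\frac\rho F .
$$
Lemmas 1 and 2 give $\sum_i\zeta_1^2(X_i)\le\lambda^2e^2/n^3\le\lambda^2$.

For $\zeta_0$, write $\varphi_i(x)=\varphi(x-\theta_i)$. The Cauchy–Schwarz inequality gives $n(f')^2/f\le\sum_i(x-\theta_i)^2\varphi_i$. Also, for each $i$,
$$
\Big(\frac\rho F\Big)^2\le\frac\rho{\rho+\varphi_i/n}\le\frac12\sqrt{\frac{n\rho}{\varphi_i}} .
$$
Consequently,
$$
E\sum_i\zeta_0^2(X_i)=n\int\frac{(f')^2}f\Big(\frac\rho F\Big)^2
\le\frac{\sqrt{n^3\rho}}2\int z^2\sqrt{\varphi(z)}\,dz=\sqrt{2q}\le\sqrt2 .
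$$
These two bounds and (4.7) prove (2.4). $\square$

4.3. *Proof of Theorem 2.* Here $6L\le\lambda^2\le(6+2c_0)L$. If $\mu_p=0$, all means vanish and we take $N=1$. Otherwise put
$$
y=\{n(\mu_p/\lambda)^p\}^{1/(1+p)},
$$
with $y=\mu_\infty/\lambda$ for $p=\infty$.

At most $2y+1$ intervals of length $\lambda$ cover $[-\lambda y,\lambda y]$. The number of means outside this set is at most $n\{\mu_p/(\lambda y)\}^p=y$, and is zero when $p=\infty$. Giving each of them an interval of its own, we may take $N\le1+3y$.

Theorem 1 and Minkowski's inequality now give
$$
\sqrt{R_n(\boldsymbol\theta)}-\sqrt{R^*(G_n)}\le\sqrt{M_0N\lambda^7/n}\le M_0\delta_{n,p}.\tag{4.8}
$$
Since $L\ge\log2$, the definitions (2.5) show that $\delta_{n,p}^2\le3L^{5/2}\varepsilon_{n,p}^2\le4L^3\varepsilon_{n,p}^2$. This completes the proof. $\square$

4.4. *Consequences for ratio optimality and minimaxity.* Assume $q\ge n^{-c_0}$ for a fixed $c_0$. The first corollary is immediate from (4.8). It contains Theorems 1 and 6 of [7].

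COROLLARY 1. *We have $R_n(\boldsymbol\theta)\le(1+o(1))R^*(G_n)$, uniformly over any class of vectors on which*
$$
\frac{R^*(G_n)}{\inf_p\delta_{n,p}^2}\to\infty\qquad\text{or}\qquad
\frac{nR^*(G_n)}{(\sqrt{\log n}\vee\min_b\max_i|\theta_i-b|)(\log n)^3}\to\infty
$$
*uniformly.*

For minimaxity, fix $0<p<\infty$. Let $\mathscr G_C$ be either the regular ball $\{G:\int|z|^pG(dz)\le C^p\}$ or the ball of distributions with weak $p$th moment at most $C$. Put
$$
\Theta_{n,C}=\{\boldsymbol\theta:G_n\in\mathscr G_C\},\qquad B(C)=\sup_{G\in\mathscr G_C}R^*(G),
$$
and let $\mathscr R_n(C)$ be the minimax risk over $\Theta_{n,C}$ under average squared loss. The radii considered in [7] satisfy
$$
n^{1/(p\wedge2)}C_n/L^{\kappa_1}\to\infty,\qquad C_nL^{\kappa_2}/n\to0.\tag{4.9}
$$
Here $\kappa_2=9/2+4/p$, and $\kappa_1$ equals $1/2+4/p+3/p^2$, $13/4$ or $5/2$ according as $p<2$, $p=2$ or $p>2$.

We quote the same two classical facts as [7]. Neither concerns the GMLEB, and neither was used above. First, for regular balls [4],
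$$
B(C)\sim C^{p\wedge2}\{2\log(1/C^p)\}^{(1-p/2)_+}\qquad\text{as }C\to0.\tag{4.10}
$$
Second, under (4.9),
$$
\mathscr R_n(C_n)/B(C_n)\to1.\tag{4.11}
$$
This is due to [4] for regular balls and to [1, 8] for weak balls, as collected in [7, Sections 2.7 and 4.3]. With these facts we recover Theorems 2 and 7 of [7].

COROLLARY 2. *Under (4.9), for both kinds of ball, $\sup_{\boldsymbol\theta\in\Theta_{n,C_n}}R_n(\boldsymbol\theta)/\mathscr R_n(C_n)\to1$.*

The exponents are checked in the Appendix.

**5. Discussion.**

5.1. *Sources of the ideas.* The norms $a_k$, and the Fourier bound on a high derivative, come from Lemma 1 of [7]. That proof integrates by parts once and loses a factor of order $\lambda^6$. Our additive regularization permits a second integration by parts. This gives the one-line recursion (3.4) and the factor $\lambda^4$. Chen and Wu [3] emphasized the view of this step as a Bernstein-type inequality, and they use a decomposition of the score difference like the one that ends our proof of Proposition 1.

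Comparing the likelihood with that of the midpoint is a standard device for convex models; see van de Geer [14]. Saha and Guntuboyina [12] bound the distance between the fitted and oracle rules in terms of the geometry of the means, as we do in Theorem 1. The calculation behind Proposition 2 is the familiar second moment bound for an empirical process over a Hilbert ball; see, for example, [2].

What we believe to be new is the combination of the two propositions. The derivative inequality is usually invoked after a Hellinger rate has been proved. Here it also supplies that rate, and the same sampling bound then handles the reuse of the data.

5.2. *Limits of the argument.* We do not claim that the power $7/2$ is optimal. Smaller powers are known for the regret at a new observation under light-tailed i.i.d. priors [3, 6]. Also, we use only the mean of $W$. This suffices for the risk, but it does not give the exponential tail bound for the Hellinger error in [16], which our proof bypasses.

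## APPENDIX

PROOF OF COROLLARY 2. On $\Theta_{n,C_n}$ we have $R^*(G_n)\le B(C_n)$ and $\mu_{p\wedge2}\le\mu_p\le C_n$. By Theorem 2 and (4.11), it suffices to show that $\delta_{n,r}^2=o(B(C_n))$ uniformly, for a suitable $r\in\{p,\,p\wedge2\}$.

The weak ball contains the regular ball, and $B$ is nondecreasing. So (4.10) gives, in both cases, $B(C)\ge c_p(C\wedge1)^{p\wedge2}$ for some $c_p>0$. By passing to subsequences, we may treat the following cases separately.

If $C_n\ge1$, take $r=p$. Then, by (4.9),
$$
\delta_{n,p}^2\le\frac{L^{7/2}}n+\Big(\frac{C_nL^{3+7/(2p)}}n\Big)^{p/(1+p)}\to0 .
$$

If $C_n<1$, take $r=p\wedge2$ and put $x_n=nC_n^r$. Then
$$
\frac{\delta_{n,r}^2}{C_n^r}\le\frac{L^{7/2}}{x_n}+\Big(\frac{L^{3+7/(2r)}}{x_n}\Big)^{r/(1+r)}.\tag{A.1}
$$
For $p\ge2$, (4.9) gives $x_n/L^5\to\infty$, and (A.1) tends to zero because $3+7/4<5$. For $p<2$, it clearly tends to zero if $x_n>\sqrt n$.

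There remains the case $p<2$ and $x_n\le\sqrt n$. Here (4.10) shows that $B(C_n)$ is at least a constant multiple of $C_n^pL^{1-p/2}$. Dividing the right side of (A.1) by $L^{1-p/2}$ gives
$$
\frac{L^{5/2+p/2}}{x_n}+\Big(\frac{L^{5/2+5/(2p)+p/2}}{x_n}\Big)^{p/(1+p)}.
$$
This tends to zero, since (4.9) states that $x_n/L^{4+3/p+p/2}\to\infty$. $\square$

## REFERENCES

[1] ABRAMOVICH, F., BENJAMINI, Y., DONOHO, D. L. and JOHNSTONE, I. M. (2006). Adapting to unknown sparsity by controlling the false discovery rate. *Ann. Statist.* **34** 584–653.

[2] BARTLETT, P. L. and MENDELSON, S. (2002). Rademacher and Gaussian complexities: Risk bounds and structural results. *J. Mach. Learn. Res.* **3** 463–482.

[3] CHEN, J. and WU, Y. (2026). Sharp regret–Hellinger bounds and optimal rates for Gaussian empirical Bayes via polynomial approximation. arXiv:2605.02070.

[4] DONOHO, D. L. and JOHNSTONE, I. M. (1994). Minimax risk over $\ell_p$-balls for $\ell_q$-error. *Probab. Theory Related Fields* **99** 277–303.

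[5] HAN, Y., MARTÍNEZ LEÓN, U. and QIAN, J. (2026). Local statistical adaptation of the nonparametric maximum likelihood estimator in mixture models. arXiv:2612.29396.

[6] HUNDRIESER, S. and MANOLE, T. (2026). Minimax optimality of the NPMLE for Gaussian mixtures in Hellinger distance. arXiv:2610.30109.

[7] JIANG, W. and ZHANG, C.-H. (2009). General maximum likelihood empirical Bayes estimation of normal means. *Ann. Statist.* **37** 1647–1684.

[8] JOHNSTONE, I. M. (1994). Minimax Bayes, asymptotic minimax and sparse wavelet priors. In *Statistical Decision Theory and Related Topics V* 303–326. Springer, New York.

[9] KIEFER, J. and WOLFOWITZ, J. (1956). Consistency of the maximum likelihood estimator in the presence of infinitely many incidental parameters. *Ann. Math. Statist.* **27** 887–906.

[10] RITOV, Y. (2024). No need for an oracle: The nonparametric maximum likelihood decision in the compound decision problem is minimax. *Statist. Sci.* **39** 637–643.

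[11] ROBBINS, H. (1951). Asymptotically subminimax solutions of compound statistical decision problems. In *Proc. Second Berkeley Symp. Math. Statist. Probab.* 131–148. Univ. California Press, Berkeley.

[12] SAHA, S. and GUNTUBOYINA, A. (2020). On the nonparametric maximum likelihood estimator for Gaussian location mixture densities with application to Gaussian denoising. *Ann. Statist.* **48** 738–762.

[13] SOLOFF, J. A., GUNTUBOYINA, A. and SEN, B. (2025). Multivariate, heteroscedastic empirical Bayes via nonparametric maximum likelihood. *J. R. Stat. Soc. Ser. B* **87** 1–32.

[14] VAN DE GEER, S. (1996). Rates of convergence for the maximum likelihood estimator in mixture models. *J. Nonparametr. Statist.* **6** 293–310.

[15] ZHANG, C.-H. (2005). General empirical Bayes wavelet methods and exactly adaptive minimax estimation. *Ann. Statist.* **33** 54–100.

[16] ZHANG, C.-H. (2009). Generalized maximum likelihood estimation of normal mixture densities. *Statist. Sinica* **19** 1297–1318.
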